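\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\CA{{\mathscr A}}\def\CB{{\mathscr B}}\def\CC{{\mathscr C}}
\def\CD{{\mathscr D}}\def\CE{{\mathscr E}}\def\CF{{\mathscr F}}
\def\CK{{\mathscr K}}\def\CM{{\mathscr M}}\def\CN{{\mathscr N}}
\def\CP{{\mathscr P}}\def\CQ{{\mathscr Q}}\def\CS{{\mathscr S}}
\def\CU{{\mathscr U}}\def\CY{{\mathscr Y}}
\newcommand{\ox}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\pt}{\mathrm{pt}}
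\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVect}{\mathrm{sVec}}

\begin{document}
\title{Graded modular categories as monoidal centres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We write $\ZZ_G\CC$ for the $G$-centre of a tensor category $\CC$ graded by a group $G$;
for trivial $G$ this is the monoidal centre.
When the neutral component of $\CC$ is a fusion category, that of $\ZZ_G\CC$ is
non-degenerate and has trivial Witt class.
We show that neither constraint survives without finiteness: over any field, every faithfully
graded $G$-braided tensor category is the $G$-centre of a tensor category.
Our main result keeps semisimplicity.
For every $G$-modular category $\CB$ over an algebraically closed field of characteristic zero,
there is a semisimple $\CC$, whose neutral component is an increasing union of fusion categories,
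such that $\ZZ_G\CC$ is either $\CB$ or $\CB$ with one transparent fermion adjoined.
In many cases the fermion can be avoided. For example, the Fibonacci category is exactly
the monoidal centre of a union of spherical fusion categories.
\end{abstract}

\tableofcontents

\section*{Introduction}

When a construction produces objects with extra structure, one wants to know whether it
produces all of them. For the centre of a monoid there is nothing to ask, since a commutative monoid
is its own centre. One dimension up, that argument fails. A braided category sits inside
its monoidal centre \cite{JS91} twice, once for the braiding and once for the reversed braiding,
and there is no evident way to keep one copy while discarding the other.

For fusion categories it usually cannot be done. The centre of a fusion category is non-degenerate
\cite{Mueger,DGNO} and contains a Lagrangian algebra; the failure of a non-degenerate braided fusion
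category to be such a centre is measured by the infinitely generated Witt group of \cite{DMNO}.
The graded theory inherits these restrictions. Turaev and Virelizier \cite{TV} proved that the
$G$-centre of a spherical $G$-fusion category is $G$-modular, with a view to comparing state sum
and surgery invariants of manifolds. Nikoli\'c and Street \cite{NS} recognised $G$-braided categories
as braided monoidales in the centre of a monoidal bicategory, and introduced a higher version of
Davydov's full centre \cite{Davydov} as a source of such monoidales; for the $G$-centre as a full
centre, see also \cite{Xu}. Our concern is the converse problem: which $G$-braided categories
are $G$-centres?

We shall see that the answer changes completely when the number of simple objects is allowed to be
infinite. We keep duals, finite length and finite-dimensional homs, and we use the ordinary centre,
with no enrichment or completion. Then \emph{every} faithfully graded $G$-braided tensor category
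is a $G$-centre (Theorem~\ref{general}). For a $G$-modular category much less need be given up.
After possibly adjoining a transparent fermion, it is the $G$-centre of a \emph{semisimple} category
in whose neutral component every object generates a fusion category (Theorem~\ref{main}).
So centres of all Witt classes appear, up to that fermion, in limits of categories
whose own centres are Witt trivial.

The closest earlier results that we know change the setting instead.
Kong and Zheng \cite{KZ} realise a modular category as an enriched centre, with the base of enrichment
supplied by the category itself. Henriques \cite{Henriques} realises the modular categories of loop
groups as centres of bicommutant categories, which are analytic and are neither semisimple nor autonomous.
A related realisation theorem, for centres of unitary fusion categories as invariants of factors,
is due to Chen, Jones and Penneys \cite{CJP}.

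Section~\ref{graded} fixes notation and shows that the crossing of a $G$-braided category is determined
by simpler data. In Section~\ref{etale} we review \'etale algebras, and in Section~\ref{unions} we use
them to compute the centre of a union. The main construction is in Section~\ref{tower}.
It is a form of the Eilenberg swindle: the unwanted factor $\CK$ of a centre is replaced by
$\CK\bx\CK^{\rev}\bx\CK\bx\cdots$, and this product is bracketed in two ways. Permuting the factors
by alternating groups then leaves only the invertible objects of $\CK$ in the limit.
(Permutation-equivariant categories are a familiar device; see \cite{BS}.)
Section~\ref{invertibles} removes all those invertible objects except perhaps one.
Section~\ref{free} proves the general theorem by an independent and elementary argument, and
Section~\ref{final} assembles the semisimple one.

Two points are left open. We do not know whether the fermion can always be removed, although
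Proposition~\ref{ising} shows that it cannot be removed among weakly integral categories.
Also, for a neutral component which is degenerate or infinite we obtain only the non-semisimple realisation.

\section{Tensor categories graded by a group}\label{graded}

Let $k$ be a field. By a \emph{tensor category} we mean an essentially small $k$-linear abelian
autonomous (= rigid) monoidal category, with bilinear tensor product, finite-dimensional homs and objects of
finite length, whose unit $I$ has endomorphism algebra $k$.
The unit is then simple, and tensoring with a non-zero object is exact and faithful \cite{EGNO}.
A \emph{tensor functor} is a $k$-linear exact faithful strong monoidal functor.
We suppress associativity and unit constraints.

Fix a group $G$, not necessarily finite. A \emph{$G$-graded} tensor category is one with a decomposition
$\CC=\bigoplus_{g\in G}\CC_g$ for which $\CC_g\ox\CC_h\subseteq\CC_{gh}$.
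We include the requirement that the grading be faithful: every $\CC_g$ is non-zero.

An object of the \emph{$G$-centre} $\ZZ_G\CC$ \cite{GNN,TV} is an object $Z\in\CC$ together with a
half-braiding against the neutral component; that is, a family of isomorphisms
$u_X:Z\ox X\to X\ox Z$, natural in $X\in\CC_1$, such that $u_{X\ox Y}=(1_X\ox u_Y)(u_X\ox 1_Y)$.
Morphisms and tensor products are as for the monoidal centre.
This is a tensor category with homogeneous components indexed by $G$ (some might be zero),
and its neutral component is the monoidal centre $\ZZ\CC_1$.

\begin{definition}
A \emph{partial braiding} on a $G$-graded tensor category $\CB$ is a natural family of isomorphisms
$c_{V,X}:V\ox X\to X\ox V$, for $V\in\CB$ and $X\in\CB_1$, such that
\begin{equation}\label{hexagons}
c_{V,X\ox Y}=(1_X\ox c_{V,Y})(c_{V,X}\ox 1_Y)\ ,\qquad
c_{V\ox W,X}=(c_{V,X}\ox 1_W)(1_V\ox c_{W,X})\ .
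\end{equation}
\end{definition}

These are the central extensions of Davydov and Nikshych \cite[Section 8.2]{DN}.
The $G$-centre has the partial braiding $c_{(Z,u),(X,v)}=u_X$.
A $G$-braided category in the sense of \cite{TV} has a crossing, consisting of monoidal autoequivalences
$\varphi_g$, and isomorphisms $\tau_{V,W}:V\ox W\to W\ox\varphi_gV$ for $W\in\CB_g$.
Taking $W$ neutral gives a partial braiding.

We say that $\CB$ \emph{is the $G$-centre of} $\CC$ when there is a graded tensor equivalence
$\CB\simeq\ZZ_G\CC$ preserving the partial braidings. The next result, whose finite case is
in \cite{DN}, shows that such an equivalence automatically respects any $G$-braided structures
which extend the partial braidings.

\begin{proposition}\label{crossing}
Two $G$-braided structures $(\varphi,\tau)$ and $(\varphi',\tau')$ on a $G$-graded tensor category
$\CB$ which have the same partial braiding are canonically isomorphic.
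\end{proposition}
\begin{proof}
Fix $V\in\CB$ and $g\in G$. The isomorphisms
$\theta_W=\tau'_{V,W}\tau_{V,W}^{-1}:W\ox\varphi_gV\to W\ox\varphi'_gV$ are natural in $W\in\CB_g$.
For neutral $X$ we have $\tau_{V,X\ox W}=(1_X\ox\tau_{V,W})(c_{V,X}\ox1_W)$, and likewise for $\tau'$,
so that $\theta_{X\ox W}=1_X\ox\theta_W$.
Choose a non-zero $W\in\CB_g$ and a dual with coevaluation $n:I\to W^{\vee}\ox W$; this is a monomorphism.
Put $h=(1_{W^{\vee}}\ox\theta_W)(n\ox1)$. For any $U\in\CB_g$, the object $U\ox W^{\vee}$ is neutral,
and naturality with respect to $1_U\ox n$ gives
\[
(1_U\ox n\ox 1)\,\theta_U=1_U\ox h\ .
\]
Since $U\ox-$ is exact and faithful for $U\neq0$, we have $h=(n\ox1)\eta$ for a unique
$\eta:\varphi_gV\to\varphi'_gV$. Hence $\theta_U=1_U\ox\eta$ for all $U$.
So $\eta$ is invertible, is natural in $V$, and carries $\tau$ to $\tau'$.
The two hexagon axioms of \cite{TV} express the monoidal and composition constraints of the crossing,
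tensored with a non-zero object, in terms of $\tau$. So $\eta$ respects those constraints too.
\end{proof}

\begin{lemma}\label{neutral}
Let $\CB$ and $\CC$ be $G$-graded tensor categories. A graded tensor functor $\Phi:\CB\to\ZZ_G\CC$
which is an equivalence on neutral components is an equivalence.
\end{lemma}
\begin{proof}
For $V,W\in\CB_g$ we have $\CB(V,W)\cong\CB(W^*\ox V,I)$, and $\Phi$ preserves duals.
So $\Phi$ is fully faithful. Take $Z\in\ZZ_G\CC$ of degree $g$ and a non-zero $V\in\CB_g$.
The object $Z\ox\Phi V^*$ is neutral, so $Z\ox\Phi V^*\ox\Phi V$ is in the essential image of $\Phi$,
and evaluation maps it onto $Z$. Repeating this for the kernel exhibits $Z$ as the cokernel of a morphism
between objects in the essential image. Since $\Phi$ is full and exact, $Z$ is in the essential image.
\end{proof}

\begin{example}\label{ex1}
One ungraded example will accompany us. The Fibonacci category $\CF$ over $\mathbb C$ is modular, with
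simple objects $I$ and $X$, where $X\ox X\cong I\oplus X$ and $X$ has dimension $(1+\sqrt5)/2$.
Its Frobenius--Perron dimension $\FP\CF=(5+\sqrt5)/2$ is less than $4$.
Since $\FP\ZZ\CD=(\FP\CD)^2$, it is not the centre of any fusion category $\CD$.
\end{example}

\section{Review of \'etale algebras}\label{etale}

Except in Section~\ref{free}, the field $k$ is now algebraically closed of characteristic zero.
Two objects of a braided category \emph{centralise} each other when their double braiding is the identity.
We write $A'$ for the full subcategory of objects centralising $A$; these objects centralise the whole
fusion subcategory generated by $A$. A braided fusion category is \emph{non-degenerate} when only sums
of copies of $I$ centralise everything. We write $\CK^{\rev}$ for $\CK$ with the reversed braiding,
and $\CK_{\pt}$ for the fusion subcategory generated by the invertible objects.
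A pointed braided fusion category is determined up to equivalence by its group of simple objects and the quadratic form
$q(J)=c_{J,J}$ \cite{JS93}. The category $\sVect$ of super vector spaces has one non-trivial simple
object, the fermion, and there $q=-1$.

By an \emph{\'etale algebra} we mean a commutative separable algebra $A$ which is connected:
the space of morphisms $I\to A$ is one-dimensional. A right $A$-module is \emph{local} when its action
is unchanged by precomposition with the double braiding. We write $\CM_A$ and $\CM_A^0$ for the categories
of modules and local modules in $\CM$. We call $A$ \emph{Lagrangian} when $\CM_A^0\simeq\Vect$.
Non-degenerate categories $\CM$ and $\CN$ are \emph{Witt equivalent} exactly when $\CM\bx\CN^{\rev}$
contains a Lagrangian algebra.

Here are the facts we need. Let $\CM$ be a non-degenerate braided fusion category
and let $A$ be an \'etale algebra in it. For (E1)--(E4) see Sections 3--5 of \cite{DMNO};
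for (E5) and (E6) see Sections 3 and 4.4 of \cite{DGNO}; for (E7) see Section 3 of \cite{GNN}.
\begin{itemize}
\item[(E1)] The braided fusion category $\CM_A^0$ is non-degenerate, is Witt equivalent to $\CM$,
and has Frobenius--Perron dimension $\FP\CM/(\FP A)^2$.
\item[(E2)] The free module $Z\ox A$ is local if and only if $Z\in A'$. The resulting tensor functor
$A'\to\CM_A^0$ is braided.
\item[(E3)] An \'etale algebra $R$ in $\CM_A^0$ is also an \'etale algebra in $\CM$, containing $A$,
with the same category of local modules. For $Z\in A'$, the isomorphism $(Z\ox A)\ox_AR\cong Z\ox R$
identifies the double braiding in $\CM_A^0$ with that in $\CM$.
\item[(E4)] If $L$ is Lagrangian then the free module functor lifts to a braided equivalence
$\CM\simeq\ZZ(\CM_L)$. Conversely, for any fusion category $\CD$, the forgetful functor $\ZZ\CD\to\CD$
is equivalent to the free module functor of a Lagrangian algebra in $\ZZ\CD$.
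\item[(E5)] We have $\ZZ\CM\simeq\CM\bx\CM^{\rev}$, with forgetful functor $Y\bx X\mapsto Y\ox X$.
For a fusion subcategory $\CE\subseteq\CM$ with centraliser $\CE'$, we have $\FP\CE\cdot\FP\CE'=\FP\CM$.
If $\CE$ is non-degenerate then $\CM\simeq\CE\bx\CE'$.
\item[(E6)] Let $\Gamma$ be a finite group and $\CY$ a $\Gamma$-braided fusion category with $\CY_1$
non-degenerate. The category $\CY^\Gamma$ of equivariant objects is non-degenerate and contains
$\Rep\Gamma$, whose centraliser is $\CY_1^\Gamma$. For a subgroup $\Delta$, the modules over the
\'etale algebra of functions on $\Gamma/\Delta$ form $\CY^\Delta$; the free module functor is
restriction, and the local modules are those with degrees in $\Delta$.
\item[(E7)] If a finite group $\Gamma$ acts on a fusion category $\CE$, with crossed product
$\CE\rtimes\Gamma$, then $\ZZ(\CE\rtimes\Gamma)\simeq\CY^\Gamma$ for $\CY=\ZZ_\Gamma(\CE\rtimes\Gamma)$,
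and the action on $\CY_1=\ZZ\CE$ is the induced one. So the local modules in (E6) form $\ZZ(\CE\rtimes\Delta)$.
\end{itemize}

For the rest of this section and the next, $\CB$ is a semisimple $G$-graded tensor category with a partial
braiding, whose neutral component $\CA$ is a non-degenerate braided fusion category.
Then $\CB\bx\CM$ is a category of the same kind, with neutral component $\CA\bx\CM$.

\begin{proposition}\label{lagrangian}
If $L$ is a Lagrangian algebra in $\CA\bx\CM$ then $\CC=(\CB\bx\CM)_L$ is a semisimple $G$-graded tensor
category whose neutral component is a fusion category. The free module functor lifts to a graded
tensor equivalence $\Phi:\CB\bx\CM\to\ZZ_G\CC$ preserving the partial braidings.
\end{proposition}
\begin{proof}
The isomorphisms $c_{W,L}^{-1}$ make $L$ a commutative algebra in the monoidal centre of $\CB\bx\CM$.
So right modules become bimodules, $\CC$ is monoidal under $\ox_L$, and the free module functor is strong
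monoidal. By separability every module is a retract of a free one; hence $\CC$ is semisimple and autonomous.
Its unit is simple because $L$ is connected, and it is graded because $L$ is neutral.

For $Z\in\CB\bx\CM$ and a neutral module $(M,\mu)$ we have
\[
(Z\ox L)\ox_LM\cong Z\ox M\ ,\qquad M\ox_L(Z\ox L)\cong M\ox Z\ ,
\]
where the right actions are $1_Z\ox\mu$ and $(\mu\ox1_Z)(1_M\ox c_{Z,L})$ respectively.
By naturality and \eqref{hexagons}, the maps $c_{Z,M}$ are module isomorphisms and form a half-braiding
on $Z\ox L$. This defines a graded tensor functor $\Phi$ preserving the partial braidings.
On neutral components it is the equivalence of (E4), so Lemma~\ref{neutral} applies.
\end{proof}

Now take an \'etale algebra $A$ in $\CM$, put $\CM^\flat=\CM_A^0$, and suppose $L$ is Lagrangian in
$\CA\bx\CM^\flat$. By (E3) it is also Lagrangian in $\CA\bx\CM$.
So Proposition~\ref{lagrangian} gives two categories $\CC^\flat=(\CB\bx\CM^\flat)_L$ and
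$\CC=(\CB\bx\CM)_L$, and two equivalences $\Phi^\flat$ and $\Phi$.

\begin{proposition}\label{restriction}
The category $\CC^\flat$ is a full graded tensor subcategory of $\CC$.
The underlying object of $\Phi Z$ lies in $\CC^\flat$ if and only if $Z\in\CB\bx A'$.
In that case, restricting its half-braiding to $\CC^\flat_1$ gives an object naturally isomorphic to
$\Phi^\flat(Z\ox A)$.
\end{proposition}
\begin{proof}
The $A$-modules in $\CB\bx\CM$ form $\CB\bx\CM_A$, in which $\CB\bx\CM^\flat$ is a full tensor subcategory
closed under subobjects. An object of $\CC^\flat$ is the same as an object of $\CC$ whose underlying
$A$-module lies in that subcategory, and the two tensor products over $L$ are the same coequalisers.

If $Z\ox L$ lies in $\CC^\flat$ then its $A$-submodule $Z\ox A$ lies in $\CB\bx\CM^\flat$,
so $Z\in\CB\bx A'$ by (E2). Conversely, if $Z\in\CB\bx A'$ then $Z\ox A\in\CB\bx\CM^\flat$, and
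$Z\ox L\cong(Z\ox A)\ox_AL$ is the free $L$-module on it.
For $M\in\CC_1^\flat$, both half-braidings are $c_{Z,M}$ under the identification
$(Z\ox A)\ox_AM\cong Z\ox M$.
\end{proof}

\begin{example}\label{ex2}
For non-degenerate $\CK$, let $R$ be the Lagrangian algebra in $\CK\bx\CK^{\rev}$ given by (E4) and (E5).
Its modules form $\CK$, and the local ones are the sums of copies of $I$.
By (E2), a simple object $Y\bx X$ centralises $R$ exactly when $Y\ox X$ is such a sum.
This happens if and only if $Y$ is invertible and $X\cong Y^*$, and then $(Y\bx X)\ox R\cong R$ as modules.
For $\CK=\CF$, the only simple object centralising $R$ is the unit.
\end{example}

\section{Centres of unions}\label{unions}

\begin{definition}
A \emph{tower} consists of non-degenerate braided fusion categories $\CM_m$ for $m\geq0$, together with
\'etale algebras $A_m\in\CM_m$ and braided equivalences $(\CM_m)^0_{A_m}\simeq\CM_{m-1}$ for $m\geq1$.
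We write $T_m:A_m'\to\CM_{m-1}$ for the braided tensor functor given by (E2).
A \emph{thread} is a sequence of objects $Z_m\in A_m'$, defined for all large $m$, such that
$T_{m+1}Z_{m+1}\cong Z_m$.

The tower \emph{converges} to a braided fusion category $\CP$ when there are an integer $n\geq 1$ and fusion
subcategories $\CP_m\subseteq A_m'$ for $m\geq n$ such that
\begin{itemize}
\item[(a)] $\CP_n\simeq\CP$, and $T_m$ restricts to an equivalence $\CP_m\to\CP_{m-1}$ for $m>n$;
\item[(b)] every thread has $Z_m\in\CP_m$ for all sufficiently large $m$.
\end{itemize}
\end{definition}

Suppose we have a tower and a Lagrangian algebra $L$ in $\CA\bx\CM_0$.
Then $L$ is Lagrangian in every $\CA\bx\CM_m$, and Proposition~\ref{restriction} gives a chain
\begin{equation}\label{chain}
\CC^{(0)}\subseteq\CC^{(1)}\subseteq\CC^{(2)}\subseteq\cdots\ ,\qquad\CC^{(m)}=(\CB\bx\CM_m)_L\ ,
\end{equation}
with equivalences $\Phi_m:\CB\bx\CM_m\to\ZZ_G\CC^{(m)}$.
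The union $\CC$ is a semisimple $G$-graded tensor category, and $\CC_1$ is an increasing union of fusion
categories. We take all subcategories to be closed under isomorphism.

\begin{proposition}\label{limit}
If the tower converges to $\CP$ then $\CB\bx\CP$ is the $G$-centre of $\CC$.
\end{proposition}
\begin{proof}
For $m\geq n$, let $\CS_m\subseteq\ZZ_G\CC^{(m)}$ be the full image of $\CB\bx\CP_m$ under $\Phi_m$.
For $m>n$, Proposition~\ref{restriction} and (a) show that objects of $\CS_m$ have underlying objects in
$\CC^{(m-1)}$ and that restriction of half-braidings is an equivalence $\CS_m\to\CS_{m-1}$.

Take $(Z,u)\in\ZZ_G\CC$, with $Z\in\CC^{(l)}$ say. For $m\geq l$, restricting $u$ gives an object of
$\ZZ_G\CC^{(m)}$. Write it as
\[
\Phi_m\Bigl(\bigoplus_VV\bx Z_{V,m}\Bigr)\ ,
\]
where $V$ runs over the simple objects of $\CB$ up to isomorphism.
By Proposition~\ref{restriction}, the sequence $(Z_{V,m})_{m>l}$ is a thread for each $V$.
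The functors $T_m$ are faithful, so the finite set of $V$ with $Z_{V,m}\neq0$ does not depend on $m$.
By (b), the restriction of $(Z,u)$ lies in $\CS_m$ for all large $m$.
By the first paragraph it follows that $Z\in\CC^{(n)}$ and that the restriction lies in $\CS_m$ for all
$m\geq n$. So restriction defines a graded tensor functor
\[
\ZZ_G\CC\longrightarrow\CS_n\simeq\CB\bx\CP
\]
which preserves the partial braidings.

The equivalences $\CS_m\to\CS_n$ do not change underlying morphisms. So a morphism which commutes
with the half-braidings on $\CC^{(n)}_1$ does so on every $\CC^{(m)}_1$, and our functor is full.
Finally, an object of $\CS_m$ is isomorphic to the restriction of an object of $\CS_{m+1}$.
Transporting along the isomorphism, we extend its half-braiding to give an object of $\CS_{m+1}$.
Starting from $\CS_n$ and repeating, we obtain a half-braiding on the whole of $\CC_1$.
So the functor is essentially surjective.
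\end{proof}

\section{The alternating tower}\label{tower}

Let $\CK$ be a non-degenerate braided fusion category. Let $\Gamma_m$ be the alternating group on
$\{1,\dots,m\}$, acting on $\CK^{\bx m}$ by permuting the factors, and put
\[
\CM_m=\CK\bx\ZZ(\CK^{\bx m}\rtimes\Gamma_m)\ .
\]
In particular, $\CM_0=\CK$. For $m\geq1$, identify $\Gamma_{m-1}$ with the stabiliser of $1$ in $\Gamma_m$,
and let $F_m\in\CM_m$ be the algebra of functions on $\Gamma_m/\Gamma_{m-1}$. By (E7) and (E5),
\begin{equation}\label{swindle}
\begin{aligned}
(\CM_m)^0_{F_m}&\simeq\CK\bx(\CK^{\rev}\bx\CK)\bx\ZZ(\CK^{\bx(m-1)}\rtimes\Gamma_{m-1})\\
&\simeq(\CK\bx\CK^{\rev})\bx\CM_{m-1}\ .
\end{aligned}
\end{equation}
The second equivalence only moves the brackets. Let $A_m$ be the algebra $R\bx I$ in the last category,
with $R$ as in Example~\ref{ex2}, regarded by (E3) as an \'etale algebra in $\CM_m$.
Its local modules form $\CM_{m-1}$. This defines the \emph{alternating tower} of $\CK$.

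The centraliser of $\Rep\Gamma_m$ in $\CM_m$ is
\[
\CU_m=\CK\bx\bigl((\CK^{\rev}\bx\CK)^{\bx m}\bigr)^{\Gamma_m}\ .
\]
Forgetting the equivariant structure is a braided functor. It takes an object $Z\in\CU_m$ to a finite
direct sum of simple objects
\[
(Y_0;X_1,Y_1;\dots;X_m,Y_m)\ ,\qquad Y_i\in\CK\ ,\quad X_i\in\CK^{\rev}\ .
\]
We call these, counted with multiplicity, the \emph{words} of $Z$.
The collection of words is stable under $\Gamma_m$, which permutes the pairs $(X_i,Y_i)$ and leaves $Y_0$ alone.

\begin{lemma}\label{words}
For $m\geq3$, an object $Z\in\CM_m$ centralises $A_m$ if and only if $Z\in\CU_m$ and, in each word of $Z$,
the object $Y_0$ is invertible and $X_i\cong Y_0^*$ for $1\leq i\leq m$.
In that case $T_mZ\in\CU_{m-1}$, and its words are obtained from those of $Z$ by deleting $Y_0$ and $X_1$.
\end{lemma}
\begin{proof}
The object $F_m$ is a summand of $A_m$ and is a faithful representation of $\Gamma_m$, so it generates
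$\Rep\Gamma_m$. Hence $A_m'\subseteq\CU_m$.
For $Z\in\CU_m$, the local module $Z\ox F_m$ is the restriction of $Z$ to $\Gamma_{m-1}$, by (E6).
Under \eqref{swindle} it takes the form
\[
\bigoplus_{Y,X}\,(Y\bx X)\bx Z_{Y,X}\ ,
\]
where $Z_{Y,X}\in\CU_{m-1}$ has as words the tails of those words of $Z$ which begin with $Y,X$.
By (E3), $Z$ centralises $A_m$ if and only if $Y\bx X$ centralises $R$ whenever $Z_{Y,X}\neq0$.
By Example~\ref{ex2}, this says that every word has $Y_0$ invertible and $X_1\cong Y_0^*$,
and then $T_mZ\cong\bigoplus Z_{Y,X}$.
Since $\Gamma_m$ is transitive, the condition on $X_1$ for all words is equivalent to the condition on all $X_i$.
\end{proof}

\begin{proposition}\label{converges}
The alternating tower of $\CK$ converges to $\CK_{\pt}$.
\end{proposition}
\begin{proof}
Let $m\geq5$. For each invertible $J\in\CK$, the word $(J;J^*,J;\dots;J^*,J)$ has an equivariant
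structure given by permuting equal factors. It is unique, since $\Gamma_m$ has no non-trivial
one-dimensional representation. Call the resulting invertible object $J_m\in\CU_m$.
By uniqueness, the direct sums of the objects $J_m$ form a pointed fusion subcategory $\CP_m$
with the same group of simple objects as $\CK_{\pt}$. Its quadratic form is
\[
q(J_m)=q(J)^{m+1}\,q(J^*)^{-m}=q(J)\ ,
\]
so $\CP_m\simeq\CK_{\pt}$. By Lemma~\ref{words}, we have $\CP_m\subseteq A_m'$, and $T_mJ_m\cong J_{m-1}$
for $m>5$. This proves (a) with $n=5$.

Now let $(Z_m)$ be a thread and take $m$ large. In any word of $Z_m$, Lemma~\ref{words} shows that $Y_0$ is
invertible and that every $X_i$ is $Y_0^*$. The tail $(Y_1;X_2,Y_2;\dots)$ is a word of $Z_{m-1}$, so the
same lemma gives $X_2\cong Y_1^*$. Therefore $Y_1\cong Y_0$ in every word of $Z_m$.
By transitivity of $\Gamma_m$, we have $Y_i\cong Y_0$ for all $i$.
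So every word of $Z_m$ underlies some $J_m$, and
\[
Z_m\cong\bigoplus_JJ_m\ox V_{J,m}
\]
for certain representations $V_{J,m}$ of $\Gamma_m$.
The sum $d$ of their dimensions is the number of words of $Z_m$, which by Lemma~\ref{words} does not
depend on $m$. The group $\Gamma_m$ is simple and contains an elementary abelian $3$-group of rank
$\lfloor m/3\rfloor$. Once that rank exceeds $d$, every representation of dimension at most $d$ is trivial,
and so $Z_m\in\CP_m$. This proves (b).
\end{proof}

\begin{corollary}\label{embedding}
If $\CD$ is a fusion category with a braided equivalence $\ZZ\CD\simeq\CA\bx\CK$ then $\CD$ is a full tensor
subcategory of an increasing union of fusion categories whose monoidal centre is $\CA\bx\CK_{\pt}$.
\end{corollary}
\begin{proof}
Use the Lagrangian algebra of (E4) in Propositions~\ref{limit} and \ref{converges}, with $G$ trivial.
\end{proof}

\begin{example}\label{ex3}
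Take $\CD=\CA=\CF$ and $\CK=\CF^{\rev}$, so that $\CK_{\pt}=\Vect$. We obtain fusion categories
\[
\CF=\CC^{(0)}\subseteq\CC^{(1)}\subseteq\cdots\ ,\qquad
\FP\CC^{(m)}=|\Gamma_m|\Bigl(\frac{5+\sqrt5}{2}\Bigr)^{m+1}\ ,
\]
whose union $\CC$ has $\ZZ\CC\simeq\CF$.
The centre of $\CC^{(m)}$ is $\CF\bx\CM_m$, whose global and Frobenius--Perron dimensions agree.
So the same holds for $\CC^{(m)}$, which therefore has a unique spherical structure with positive
dimensions \cite[Section 8]{ENO05}. By uniqueness these structures agree along the chain, and $\CC$ is spherical.
On the other hand, taking $\CA=\Vect$ and $\CK=\ZZ\CF$ embeds $\CF$ in a union of fusion categories with
trivial centre.
\end{example}

\section{Invertible objects in a Witt class}\label{invertibles}

The only condition on $\CK$ in Section~\ref{unions} is that $\CA\bx\CK$ contain a Lagrangian algebra.
So we may vary $\CK$ within its Witt class in order to make $\CK_{\pt}$ small.

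We use the extension theory of Etingof, Nikshych and Ostrik \cite[Sections 5, 7 and 8]{ENO10}.
Let $\CQ$ be a non-degenerate braided fusion category, with group $Q$ of invertible objects, and take a
homomorphism from a finite group $\Gamma$ to the group of isomorphism classes of braided autoequivalences of $\CQ$.
It is induced by a $\Gamma$-braided fusion category with neutral component $\CQ$ provided that two successive
obstructions, in $H^3(\Gamma,Q)$ and $H^4(\Gamma,k^\times)$, vanish. The obstructions are natural in $\Gamma$.
Removing such obstructions by enlarging the group is a standard method; compare \cite{WWW}.

\begin{proposition}\label{pointed}
Every pointed non-degenerate braided fusion category is Witt equivalent to one whose only invertible
object is the unit.
\end{proposition}
\begin{proof}
Let the category correspond to a finite abelian group $P$ with quadratic form $q$.
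Choose $N\geq2$ which kills $P$ and the values of $q$, and write additively $q:P\to\mathbb Z/N$.
The bilinear form $b(x,y)=q(x+y)-q(x)-q(y)$ is non-degenerate. Put
\[
Q=P\oplus(\mathbb Z/N)^3\oplus(\mathbb Z/N)^3\ ,\qquad q(x,a,a')=q(x)+a\cdot a'\ .
\]
The added summand is hyperbolic, so the corresponding pointed category $\CQ$ is in the given Witt class.
Its group of classes of braided autoequivalences is the orthogonal group $O(Q)$.

The group generated by the elementary $3\times3$ matrices over $\mathbb Z/N$ is perfect.
It acts on $Q$ by the isometries $(x,a,a')\mapsto(x,ga,(g^{-1})^{\mathsf T}a')$, with fixed subgroup $P$.
Let $\Gamma_0$ be its normal closure in $O(Q)$. Then $\Gamma_0$ is perfect, and its fixed subgroup is
contained in $P$ and stable under $O(Q)$. For $y\in P$, the Eichler transformation
\[
(x,a,a')\longmapsto\bigl(x+a_1'y,\ a-(b(x,y)+a_1'q(y))e_1,\ a'\bigr)
\]
is an isometry, where $e_1$ is the first basis vector. It moves $(x,0,0)$ out of $P$ whenever $b(x,y)\neq0$.
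So $\Gamma_0$ fixes no non-zero element of $Q$.

Any cohomology class of degree at least $2$ of a finite group, with torsion coefficients, vanishes on
inflation to some finite group mapping onto it. This is because the group is a quotient of a free profinite
group, which has cohomological dimension at most $1$ and whose cohomology is the colimit of that of its finite
quotients \cite[Chapter I]{Serre}. The same holds for coefficients $k^\times$, since its quotient by the
roots of unity is uniquely divisible. Applying this to each obstruction in turn, we find a finite group
$\widetilde\Gamma$ mapping onto $\Gamma_0$ for which both vanish.
The last term $H$ of the derived series of $\widetilde\Gamma$ is perfect and still maps onto $\Gamma_0$.
The regular wreath product $\Gamma=(\Gamma_5)^H\rtimes H$, with $\Gamma_5$ the alternating group,
is perfect, has trivial centre, and maps onto $H$. Pulling back, we obtain a $\Gamma$-braided fusion
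category $\CY$ with $\CY_1=\CQ$, in which $\Gamma$ acts on $Q$ through its quotient $\Gamma_0$.

By (E6) and (E1), the category $\CY^\Gamma$ is non-degenerate and Witt equivalent to $\CQ$.
Let $J$ be an invertible object in it. Double braiding with $J$ is a monoidal automorphism of the identity
functor of $\Rep\Gamma$; that is, a central element of $\Gamma$. So $J$ centralises $\Rep\Gamma$ and
lies in $\CQ^\Gamma$. Its underlying object is a fixed element of $Q$, and so is the unit.
Thus $J$ is a one-dimensional representation of the perfect group $\Gamma$, and $J\cong I$.
\end{proof}

\begin{proposition}\label{fermion}
Every non-degenerate braided fusion category $\CN$ is Witt equivalent to a $\CK$ for which $\CK_{\pt}$
is $\Vect$ or $\sVect$. We can arrange that $\CK_{\pt}=\Vect$ if $\CN_{\pt}$ is non-degenerate,
or if $(\FP\CN)/4$ is not an algebraic integer.
\end{proposition}
\begin{proof}
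Let $J$ be the group of invertible objects of $\CN$, written additively, with quadratic form
$q:J\to k^\times$ and bicharacter $b(x,y)=q(x+y)q(x)^{-1}q(y)^{-1}$.
On the radical $J_0$ of $b$, the form $q$ is a homomorphism to $\{\pm1\}$.
If its kernel is non-trivial, that kernel spans a category of representations of a finite abelian group.
Replace $\CN$ by the local modules over the algebra of functions on that group.
By (E1) this preserves the Witt class and divides $\FP\CN$ by an integer greater than $1$.
After finitely many such steps, either $J_0=0$ or $J_0=\{0,\psi\}$ with $q(\psi)=-1$.

In the second case $\psi\notin2J$, since $\psi=2x$ would give $1=b(x,\psi)=q(x)^4=q(\psi)$.
So in both cases $J=P\oplus J_0$, where $P$ spans a non-degenerate pointed subcategory $\CP$.
By (E5), $\CN\simeq\CP\bx\CP'$, and the invertible objects of $\CP'$ form $J_0$.
Replacing the factor $\CP$ by a category given by Proposition~\ref{pointed} produces $\CK$.

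If $\CN_{\pt}$ was non-degenerate then $J_0=0$ from the start.
If we finish with $J_0\neq0$, let $\CE\simeq\sVect$ be the subcategory it spans. Then $\CE\subseteq\CE'$, and
$\FP\CE'/\FP\CE$ is an algebraic integer \cite[Section 8]{ENO05}.
By (E5), the final $\FP\CN$, and hence the original one, is $4$ times an algebraic integer.
\end{proof}

\section{Free actions in an arbitrary graded category}\label{free}

In this section $k$ is any field and $\CB$ is any $G$-graded tensor category with a partial braiding;
we may suppose $\CB$ is small. Let $\Gamma$ be the group of even finitary permutations of a countably infinite set.
It is infinite and simple, and its only finite conjugacy class is that of the identity.
It contains elementary abelian $p$-groups of unbounded rank for a prime $p$ different from the
characteristic of $k$, so it has no non-trivial finite-dimensional representation over $k$.

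Let $\CD$ be the category whose objects are objects $V\in\CB$ equipped with morphisms
\[
a^V_{X,\gamma}:V\ox X\to V\qquad(X\in\CB_1\ ,\ \gamma\in\Gamma)\ ,
\]
all but finitely many of which are zero. No other condition is imposed. The morphisms of $\CD$ are those
of $\CB$ which commute with these actions. We give the unit the zero actions and, omitting the index
$(X,\gamma)$, put
\begin{equation}\label{leibniz}
a^{V\ox W}=(a^V\ox1_W)(1_V\ox c_{W,X})+1_V\ox a^W\ .
\end{equation}
This is associative by \eqref{hexagons}. It is the usual tensor product of modules over a free algebra on
primitive generators in a braided category; compare \cite{Majid}.
Kernels and cokernels are formed as in $\CB$.

Duals also lift. For a dual with evaluation $e:V^*\ox V\to I$, define $a^{V^*}$ by
\[
e\,(a^{V^*}\ox1_V)=-e\,(1_{V^*}\ox a^Vc_{V,X}^{-1})\ ,
\]
which says that $e$ is a morphism of $\CD$. The coevaluation is one too: on composing with it, the two
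terms of \eqref{leibniz} become morphisms $X\to V\ox V^*$ whose mates are $a^Vc_{V,X}^{-1}$ and
$-a^Vc_{V,X}^{-1}$. For the dual on the other side, the action is again forced by the evaluation, and the
two mates are $-a^V$ and $a^V$. So $\CD$ is a $G$-graded tensor category.
It contains $\CB$ as the objects with zero actions.

The group $\Gamma$ acts strictly on $\CD$ by translating the index $\gamma$, and it fixes $\CB$.
Let $\CC=\CD\rtimes\Gamma$. Its objects are the finite sums $\bigoplus_\gamma V_\gamma[\gamma]$ with
$V_\gamma\in\CD$, and
\[
V[\gamma]\ox W[\delta]=(V\ox{}^\gamma W)[\gamma\delta]\ .
\]
It is a tensor category, which we grade by $G$ using the degrees of the $V_\gamma$.

\begin{theorem}\label{general}
Over any field, every $G$-graded tensor category $\CB$ with a partial braiding is the $G$-centre of a
$G$-graded tensor category, namely $\CD\rtimes\Gamma$.
In particular, every braided tensor category is the monoidal centre of a tensor category.
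\end{theorem}
\begin{proof}
For $V\in\CB$ with zero actions and $Y\in\CD_1$, we have
\[
a^{Y\ox V}(c_{V,Y}\ox1_X)=(a^Y\ox1_V)\,c_{V,Y\ox X}=c_{V,Y}\,(1_V\ox a^Y)\ .
\]
So $c_{V,Y}$ is a morphism of $\CD$, and $u_{Y[\delta]}=c_{V,Y}$ defines a half-braiding on $V$.
This gives a fully faithful graded tensor functor $\CB\to\ZZ_G\CC$ preserving the partial braidings.
It remains to show that each object $(Z,u)$ of $\ZZ_G\CC$ arises in this way.

Write $Z=\bigoplus Z_\gamma[\gamma]$. The isomorphisms $u_{I[\delta]}$ show that the finite set of $\gamma$
with $Z_\gamma\neq0$ is stable under conjugation. So $Z\in\CD$, and $u_{I[\delta]}$ is an isomorphism
$Z\to{}^\delta Z$ in $\CD$. The finite set of indices $(X,\gamma)$ with $a^Z_{X,\gamma}\neq0$ is therefore
stable under translation, and so is empty. Thus $Z\in\CB$.
Now $\delta\mapsto u_{I[\delta]}$ is an anti-homomorphism from $\Gamma$ to the units of the
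finite-dimensional algebra $\CB(Z,Z)$. Hence every $u_{I[\delta]}$ is the identity.

Since $Y[\delta]=Y\ox I[\delta]$, we need only show that $u_Y=c_{Z,Y}$ for $Y\in\CD_1$.
Choose $\gamma$ such that $a^Y_{Y,\gamma}=0$, the subscript referring to the underlying object of $Y$.
Give $\widetilde Y=Y\oplus I$ the direct sum actions, except that at the index $(Y,\gamma)$ we use
\[
\tilde a:\widetilde Y\ox Y=(Y\ox Y)\oplus Y\longrightarrow Y\oplus I\ ,
\]
which is zero on the first summand and the inclusion on the second.
The inclusion $Y\to\widetilde Y$ and the projection $\widetilde Y\to I$ are morphisms of $\CD$.
By naturality,
\[
u_{\widetilde Y}=\begin{pmatrix}u_Y&h\\0&1_Z\end{pmatrix}:(Z\ox Y)\oplus Z\longrightarrow(Y\ox Z)\oplus Z
\]
for some morphism $h$ of $\CB$. As $u_{\widetilde Y}$ commutes with the actions at $(Y,\gamma)$, we have
\[
u_{\widetilde Y}\,(1_Z\ox\tilde a)=(\tilde a\ox1_Z)(1_{\widetilde Y}\ox c_{Z,Y})(u_{\widetilde Y}\ox1_Y)\ .
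\]
Restrict both sides to the summand $Z\ox I\ox Y$. The left side becomes $u_Y$.
On the right, $\tilde a$ kills the term involving $h$, and what remains is $c_{Z,Y}$.
\end{proof}

The extensions $\widetilde Y$ need not split, so this category is not semisimple even when $\CB$ is.

\section{A semisimple category with prescribed centre}\label{final}

We return to an algebraically closed field of characteristic zero.
The hypotheses below hold for all the $G$-modular categories of \cite{TV}.

\begin{theorem}\label{main}
Let $G$ be any group, and let $\CB$ be a semisimple $G$-braided tensor category whose neutral component
$\CA$ is a non-degenerate braided fusion category.
There is a semisimple $G$-graded tensor category $\CC$, whose neutral component is an increasing union of
fusion categories, such that the $G$-centre of $\CC$ is $\CB$ or $\CB\bx\sVect$.

The $G$-centre can be taken to be $\CB$ itself in each of the following cases:
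\begin{itemize}
\item[(i)] $\CA$ is Witt equivalent to a category $\CN$ with $\CN_{\pt}$ non-degenerate;
\item[(ii)] $(\FP\CA)/4$ is not an algebraic integer.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition~\ref{fermion}, the Witt class of $\CA^{\rev}$ contains a category $\CK$ such that
$\CK_{\pt}$ is $\Vect$ or $\sVect$, and is $\Vect$ in cases (i) and (ii).
Then $\CA\bx\CK$ contains a Lagrangian algebra. Let $\CC$ be the union of the chain \eqref{chain} for this
algebra and the alternating tower of $\CK$.
By Propositions~\ref{converges} and \ref{limit}, its $G$-centre is $\CB\bx\CK_{\pt}$.
\end{proof}

The Witt classes in case (i) form a subgroup of the Witt group. It contains the classes of all pointed
categories and of all categories with no non-trivial invertible object.

Call a union of fusion categories \emph{weakly integral} when each of them has integer Frobenius--Perron
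dimension. If $\CA$ is weakly integral and we apply Proposition~\ref{fermion} to $\CA^{\rev}$ itself,
then every step above stays in this class. Within that class the fermion is a real obstruction.
Recall that an Ising category is a non-degenerate braided fusion category with three simple objects:
the unit, an invertible object with $q=-1$, and an object of Frobenius--Perron dimension $\sqrt2$.

\begin{proposition}\label{ising}
An Ising category is not the monoidal centre of a weakly integral increasing union of fusion categories.
\end{proposition}
\begin{proof}
Suppose it is the centre of such a union $\CC$. For simple $X\in\CC$, the number $(\FP X)^2$ is an
integer, and its class in $\mathbb Q^\times$ modulo squares defines a grading of $\CC$
\cite[Section 3.5]{EGNO}. The forgetful functor from the centre preserves Frobenius--Perron dimensions,
so $\CC$ has an object of dimension $\sqrt2$ and the grading is non-trivial.
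A non-trivial character of the grading group is a non-trivial half-braiding on the unit object.
This gives an invertible object of $\ZZ\CC$, not isomorphic to the unit, with $q=1$.
An Ising category has no such object.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
{\sc T. Barmeier and C. Schweigert,}
A geometric construction for permutation equivariant categories from modular functors.
{\em Transformation Groups 16} (2011) 287--337.

\bibitem{CJP}
{\sc Q. Chen, C. Jones and D. Penneys,}
A categorical Connes' $\chi(M)$. arXiv:2111.06378.

\bibitem{Davydov}
{\sc A. Davydov,}
Centre of an algebra.
{\em Advances in Mathematics 225} (2010) 319--348.

\bibitem{DMNO}
{\sc A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik,}
The Witt group of non-degenerate braided fusion categories.
{\em J. reine angew. Math. 677} (2013) 135--177.

\bibitem{DN}
{\sc A. Davydov and D. Nikshych,}
Braided Picard groups and graded extensions of braided tensor categories.
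{\em Selecta Mathematica 27} (2021); arXiv:2006.08022.

\bibitem{DGNO}
{\sc V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik,}
On braided fusion categories I.
{\em Selecta Mathematica 16} (2010) 1--119.

\bibitem{EGNO}
{\sc P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,}
{\em Tensor Categories}.
Mathematical Surveys and Monographs 205 (American Mathematical Society, 2015).

\bibitem{ENO05}
{\sc P. Etingof, D. Nikshych and V. Ostrik,}
On fusion categories.
{\em Annals of Mathematics 162} (2005) 581--642.

\bibitem{ENO10}
{\sc P. Etingof, D. Nikshych and V. Ostrik,}
Fusion categories and homotopy theory.
{\em Quantum Topology 1} (2010) 209--273.

\bibitem{GNN}
{\sc S. Gelaki, D. Naidu and D. Nikshych,}
Centers of graded fusion categories.
{\em Algebra \& Number Theory 3} (2009) 959--990.

\bibitem{Henriques}
{\sc A. Henriques,}
What Chern--Simons theory assigns to a point.
{\em Proc. Nat. Acad. Sci. USA 114} (2017) 13418--13423.

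\bibitem{JS91}
{\sc A. Joyal and R. Street,}
Tortile Yang--Baxter operators in tensor categories.
{\em J. Pure Appl. Algebra 71} (1991) 43--51.

\bibitem{JS93}
{\sc A. Joyal and R. Street,}
Braided tensor categories.
{\em Advances in Mathematics 102} (1993) 20--78.

\bibitem{KZ}
{\sc L. Kong and H. Zheng,}
Drinfeld center of enriched monoidal categories.
{\em Advances in Mathematics 323} (2018) 411--426.

\bibitem{Majid}
{\sc S. Majid,}
Algebras and Hopf algebras in braided categories.
In {\em Advances in Hopf Algebras} (Marcel Dekker, 1994) 55--105.

\bibitem{Mueger}
{\sc M. M\"uger,}
From subfactors to categories and topology II. The quantum double of tensor categories and subfactors.
{\em J. Pure Appl. Algebra 180} (2003) 159--219.

\bibitem{NS}
{\sc B. Nikoli\'c and R. Street,}
Monoidal centres and groupoid-graded categories. arXiv preprint (October 2020).

\bibitem{Serre}
{\sc J.-P. Serre,}
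{\em Galois Cohomology} (Springer, 1997).

\bibitem{TV}
{\sc V. Turaev and A. Virelizier,}
On the graded center of graded categories.
{\em J. Pure Appl. Algebra 217} (2013) 1895--1941.

\bibitem{WWW}
{\sc J. Wang, X.-G. Wen and E. Witten,}
Symmetric gapped interfaces of SPT and SET states: systematic constructions.
{\em Physical Review X 8} (2018) 031048.

\bibitem{Xu}
{\sc H. Xu,}
Centers of algebras in monoidal 2-categories. arXiv:2607.05228.

\end{thebibliography}

\end{document}
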